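\documentclass[11pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage[left=1.3in,right=1.3in,top=1in,bottom=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Trapezoids and factorizations]{On inscribed trapezoids and the factorizations of a polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Frick and Harrison that an embedded $\R^d$ of sufficiently small codimension contains the vertices of a trapezoid or three collinear points. The proof counts the factorizations of $(T-1)(T-2)\cdots(T-m)$ modulo~$2$. It uses neither Hurwitz--Radon multiplications nor cohomology, and it gives Crabb's stronger bound with no additional work.
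\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the following result.

\begin{theorem}[Frick and Harrison {\cite[Theorems 1 and 3]{FH}}]
\label{thm:FH}
Suppose that $d\ge1$ and $n\le 2d+2^{\gamma(d)}-1$. If $f\colon\R^d\to\R^n$ is continuous and injective, then its image contains the four vertices of a trapezoid or three distinct collinear points.
\end{theorem}

If $2^{4a+b}$, with $0\le b\le3$, is the largest power of $2$ dividing $d$, then the Hurwitz--Radon number of $d$ is $\rho(d)=2^b+8a$, and $2^{\gamma(d)}$ is $\rho(d)$ rounded up to a power of~$2$. In particular, the theorem covers all $n\le 2d+\rho(d)-1$. As in~\cite{FH}, a parallelogram counts as a trapezoid.

The number $\rho(d)$ plays no part in our argument, which leads directly to a larger range of dimensions, first obtained by Crabb using characteristic classes.

\begin{theorem}[Crabb {\cite[Theorem 1.1]{Crabb}}]
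\label{thm:Crabb}
Let $N$ be the power of $2$ with $d<N\le2d$. The conclusion of Theorem~\ref{thm:FH} holds for all $n\le d+N-1$.
\end{theorem}

We detect parallel chords of $f$ as zeros of a test function $\Phi\colon S^q\times S^{2d}\to\R^{2d+q}$. We then write down a model function with the same symmetries, whose orbits of zeros correspond to the monic divisors of degree $q$ of $(T-1)\cdots(T-(d+q))$. There are $\binom{d+q}{q}$ of these, and when this number is odd, $\Phi$ must vanish as well. The topological input consists of transversality and the fact that a compact $1$-manifold has an even number of boundary points.

Section~\ref{sec:proof} contains the entire proof. Section~\ref{sec:context} compares it with the earlier ones and records which ingredients are borrowed, and Section~\ref{sec:geometry} explains why the Hurwitz--Radon function drops out.

\section{The test function, the model, and the proofs}
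\label{sec:proof}

Fix integers $0\le q<d$, put $n=2d+q$, and let $f\colon\R^d\to\R^n$ be continuous and injective. For $u\in\R^d\setminus\{0\}$ and $y=(x,s)\in\R^d\times\R$, consider the weighted chord
\[
F(u,y)=e^s\,[f(x+u)-f(x-u)].
\]
Write the points of the $n$-manifold $M=S^q\times S^{2d}$ as $(v,w,y)$, where
\[
v\in S^q\subset\R^{q+1}\subseteq\R^d
\qquad\text{and}\qquad
(w,y)\in S^{2d}\subset\R^d\times\R^{d+1}.
\]
Since $2v\pm w\ne0$, we may define a continuous test function $\Phi\colon M\to\R^n$ by
\[
\Phi(v,w,y)=F(2v+w,\,y)-F(2v-w,\,-y).
\]

\begin{lemma}
\label{lem:test}
A zero of $\Phi$ yields the vertices of a trapezoid, or three distinct collinear points, in the image of $f$.
\end{lemma}

\begin{proof}
Suppose that the image contains neither. The two arguments of $F$ in the definition of $\Phi$ differ by $2(w,y)\ne0$, so it is enough to show that $F$ is injective.

Let $F(u,(x,s))=F(u',(x',s'))$. The chord with endpoints $f(x\pm u)$ and the chord with endpoints $f(x'\pm u')$ then have positive length and point in the same direction. They lie on one line, since otherwise they would be opposite sides of a trapezoid. This line contains only two image points, so the chords have the same endpoints, in the same order. Injectivity of $f$ gives $x=x'$ and $u=u'$, and then $s=s'$.
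\end{proof}

The commuting involutions
\[
\sigma(v,w,y)=(-v,-w,y)
\qquad\text{and}\qquad
\tau(v,w,y)=(v,-w,-y)
\]
generate an action of $G=(\Z/2)^2$ on $M$. It is free, because $\sigma$ and $\sigma\tau$ are antipodal on $S^q$ and $\tau$ is antipodal on $S^{2d}$. We have $\Phi\circ\sigma=-\Phi$ because $F$ is odd in $u$, and $\Phi\circ\tau=-\Phi$ because $\tau$ exchanges the two arguments of $F$. Thus $\Phi$ is equivariant when both $\sigma$ and $\tau$ act on $\R^n$ as $-1$.

To find a zero we use a standard parity principle (compare \cite[Theorem 1]{Musin}), whose proof we include.

\begin{lemma}
\label{lem:parity}
Let a finite group $G$ act smoothly and freely on a closed $n$-manifold $M$, and linearly on $\R^n$. Suppose that a smooth equivariant map $\Psi\colon M\to\R^n$ has $0$ as a regular value and has an odd number of orbits of zeros. Then every continuous equivariant map $\Phi\colon M\to\R^n$ has a zero.
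\end{lemma}

\begin{proof}
Regard equivariant maps as sections of the vector bundle $(M\times\R^n)/G$ over $M/G$. Suppose that $\Phi$ has no zero; by approximation we may take it to be smooth. Choose smooth sections $h_1,\dots,h_k$ that span every fiber. By parametric transversality \cite[Chapter~2, \S3]{GP}, for almost all $c\in\R^k$ the section
\[
(1-t)\Psi+t\Phi+t(1-t)(c_1h_1+\dots+c_kh_k)
\]
over $(M/G)\times[0,1]$ is transverse to zero, as are its restrictions $\Psi$ and $\Phi$ to the two ends. Its zero set is a compact $1$-manifold with boundary $(\Psi^{-1}(0)/G)\times\{0\}$. This is an odd number of points, which is impossible.
\end{proof}

Now read $v\in\R^{q+1}$ and $y\in\R^{d+1}$ as the coefficient vectors of polynomials $v(T)$ and $y(T)$, of degrees at most $q$ and $d$. Our model function $\Psi\colon M\to\R^d\times\R^{d+q}=\R^n$ is
\[
\Psi(v,w,y)=\bigl(w,\ v(1)y(1),\ v(2)y(2),\ \dots,\ v(d+q)y(d+q)\bigr).
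\]
Like $\Phi$, it changes sign under both $\sigma$ and $\tau$.

\begin{lemma}
\label{lem:model}
The map $\Psi$ has exactly $\binom{d+q}{q}$ orbits of zeros, and $0$ is a regular value.
\end{lemma}

\begin{proof}
At a zero we have $w=0$, so $v$ and $y$ are unit vectors, and each of $1,\dots,d+q$ is a root of $v$ or of $y$. As $v$ has at most $q$ roots and $y$ has at most $d$, exactly $q$ of these numbers are the roots of $v$ and the other $d$ are the roots of $y$. Every such partition occurs, and it determines $v$ and $y$ up to sign. The four resulting points $(\pm v,0,\pm y)$ form one orbit.

A tangent vector $(\dot v,\dot w,\dot y)$ at such a zero satisfies $\dot v\perp v$ and $\dot y\perp y$. If it lies in the kernel of the differential, then $\dot w=0$ and
\[
\dot v(j)y(j)+v(j)\dot y(j)=0\qquad\text{for } j=1,\dots,d+q.
\]
At each of the $q$ roots $j$ of $v$ we have $y(j)\ne0$, and hence $\dot v(j)=0$. So $\dot v$ is a scalar multiple of $v$, and $\dot v\perp v$ forces $\dot v=0$. In the same way $\dot y=0$. Since $\dim M=n$, the differential is invertible.
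\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Crabb}]
Let $q=N-1-d$, so that $0\le q<d$. After composing $f$ with a linear inclusion, we may assume that $n=d+N-1=2d+q$. The number $\binom{d+q}{q}=\binom{N-1}{q}$ is odd, since over $\Z/2$ we have
\[
(1+T)^{N-1}=\frac{1+T^N}{1+T}=1+T+\dots+T^{N-1}.
\]
By Lemmas~\ref{lem:parity} and~\ref{lem:model} the function $\Phi$ has a zero, and Lemma~\ref{lem:test} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FH}]
We have $\rho(d)=2^b+8a\le2^b(1+8a)\le2^{4a+b}$, so $2^{\gamma(d)}$ divides $d$. It therefore divides the positive integer $N-d$, and so $2d+2^{\gamma(d)}-1\le d+N-1$. Now apply Theorem~\ref{thm:Crabb}.
\end{proof}

\section{Context and history: regular maps and parallel chords}
\label{sec:context}

Theorem~\ref{thm:FH} grew out of a question of Borsuk~\cite{Borsuk} about the following class of maps.

\begin{definition}
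A \emph{$k$-regular map} is a continuous map $\R^d\to\R^n$ that takes every $k$ distinct points to linearly independent vectors. The least $n$ for which one exists is denoted by $n(d,k)$.
\end{definition}

Cohen and Handel~\cite{CohenHandel} bounded $n(2,k)$ from below using the cohomology of configuration spaces. Chisholm~\cite{Chisholm} extended their bound to all $d$ that are powers of $2$, and Blagojevi\'c, Cohen, Crabb, L\"uck, and Ziegler \cite[Theorem 6.16]{BCCLZ} treated arbitrary $d$. For $k=4$ their bound is the one below. Frick and Harrison recovered it from trapezoids for infinitely many $d$, and Crabb did so for all $d$. The same deduction now rests on Section~\ref{sec:proof} alone.

\begin{corollary}
With $N$ as in Theorem~\ref{thm:Crabb}, we have $n(d,4)\ge d+N+1$.
\end{corollary}

\begin{proof}
Let $g\colon\R^d\to\R^{n+1}$ be $4$-regular. Some coordinate $g_i$ has no zero on some open ball, which we identify with $\R^d$. On this ball, $g/g_i$ maps into an $n$-dimensional affine space and takes any four distinct points to affinely independent points. Theorem~\ref{thm:Crabb} gives $n\ge d+N$.
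\end{proof}

We know of two earlier approaches to Theorem~\ref{thm:FH}. Frick and Harrison~\cite{FH} start from the Hurwitz--Radon construction of a nonsingular bilinear map $\R^{\rho(d)}\times\R^d\to\R^d$. They compose it with itself to obtain a trilinear map, and from this a test function on a product of three spheres. A zero is then supplied by a three-factor version of Hopf's theorem~\cite{Hopf}, which is proved in the cohomology ring of a product of projective spaces, together with Lucas' theorem. Crabb~\cite{Crabb} needs no bilinear map. He works in the cohomology ring of a projective bundle over $\R P^{d-1}$, forms an Euler class on the product of this space with $\R P^{n-1}$, identifies its direct image with a dual Stiefel--Whitney class, and expands that class as a power series.

Our test function draws on both papers. Weighting the chords, so that parallelism becomes a failure of injectivity, is the idea of Frick and Harrison. The four points at which $\Phi$ evaluates $f$, together with their symmetries, agree up to a linear change of coordinates with those in \cite[Section 3]{Crabb}, where they are described as implicit in~\cite{FH}.

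Comparison with a model function is a well-known way to prove theorems of Borsuk--Ulam type; see \cite[Section 2.2]{Matousek} and \cite{Musin, CCFH, Musin26}. Multiplication of polynomials is a classical nonsingular bilinear map, and the role of $\binom{d+q}{q}$ as the number of solutions of $d+q$ bilinear equations underlies Behrend's algebraic proof~\cite{Behrend} of the Stiefel--Hopf condition. What we add is to place the weight $s$ on the same sphere as $x$ and $w$, and to observe that the resulting $n$ equations on an $n$-manifold admit the model $\Psi$. Lemma~\ref{lem:model} then takes the place of the algebraic constructions and the cohomology computations just described.

\section{The geometry of the test function and its model}
\label{sec:geometry}

The function $\Phi$ begins with the segment from $-2v$ to $2v$ and perturbs it in two opposite ways: $x$ moves its midpoint, $w$ changes its length and direction, and $s$ changes its weight. The involution $\tau$ exchanges the two perturbed segments, while $\sigma$ reverses both. Reversal negates $w$ along with $v$, so the action on $S^q\times S^{2d}$ is not the product of the two antipodal actions that Hopf's theorem requires.

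A nonsingular bilinear map $B\colon\R^{q+1}\times\R^d\to\R^d$ removes this twist: after the substitution $w=B(v,w')$, the involution $\sigma$ fixes $w'$. This is in effect the role of $B$ in~\cite{FH}, and such a map exists only for $q<\rho(d)$. For counting zeros the twist is harmless. The vector $w$ changes sign under $\sigma$ and $\tau$ exactly as $\Phi$ does, so it can serve as the first $d$ coordinates of the model, and the equation $w=0$ leaves $S^q\times S^d$ with the product action. For instance, the theorem for $\R^2\to\R^5$ comes down to the fact that $(T-1)(T-2)(T-3)$ has three monic linear factors.

The same count also gives the remaining assertion of \cite[Theorem 1.1]{Crabb}. The extra equation $\langle x,w\rangle=0$ used below is Crabb's, written in our coordinates.

\begin{theorem}[Crabb]
If $d$ is not a power of $2$ and $n\le d+N-1$, then every continuous injective map $f\colon\R^d\to\R^n$ has two parallel chords with four distinct endpoints.
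\end{theorem}

\begin{proof}
Again let $q=N-1-d$ and assume that $n=2d+q$. Now $q+2\le d$, so the formulas for $\Phi$, $\Psi$, $\sigma$, and $\tau$ make sense on $S^{q+1}\times S^{2d}$. Let $v_{q+1}$ be the coefficient of $T^{q+1}$ in $v$. The equation $v_{q+1}=0$ cuts out $M$ transversely, so by Lemma~\ref{lem:model} the map $(\Psi,v_{q+1})$ has $0$ as a regular value and has an odd number of orbits of zeros. Both $v_{q+1}$ and $\langle x,w\rangle$ are negated by $\sigma$ and preserved by $\tau$. By Lemma~\ref{lem:parity}, the map $(\Phi,\langle x,w\rangle)$ has a zero.

At this zero $(x,w)\ne0$, since otherwise $s=\pm1$ and $\Phi=(e^s-e^{-s})[f(2v)-f(-2v)]\ne0$. Hence $0<|x+w|=|x-w|\le1$, and the four points $2v\pm(x+w)$ and $-2v\pm(x-w)$ are distinct. Their images are the endpoints of the two parallel chords given by $\Phi=0$.
\end{proof}

\end{document}
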